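# A sign-counting proof of the Howard–Hug theorem on width and brightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard and Hug proved that a convex body is homothetic to a centrally symmetric body $K_0\subset\mathbb R^n$ if their width functions and their $k$th projection functions are proportional. Here $2\le k<(n+1)/2$ or $(k,n)=(3,5)$, and $K_0$ satisfies a weak curvature condition. We prove this by counting the signs of the eigenvalues of one quadratic form. A separate supplement shows that constant width and constant $(n-2)$-brightness characterize balls among all convex bodies, for every $n\ge4$.

## 1. Introduction

A convex body $K\subset\mathbb R^n$ is a compact convex set with interior points. We write $h_K$ for its support function and $S(K,\cdot)$ for its surface area measure. Its $k$th projection function $\pi_k(K)$ assigns to each $k$-dimensional subspace $U$ the volume $V_k(K|U)$ of the orthogonal projection of $K$ onto $U$.

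"Twice differentiable" means having a second-order Taylor expansion. For a unit vector $u$, we write $D^2h_K(u)$ for the Hessian restricted to $u^\perp$. Its eigenvalues are the principal radii of curvature. The curvature condition is:

**(R)** The principal radii of curvature of $K_0$ exist and are positive on a subset of the sphere of positive measure.

**Theorem 1.** *Let $K,K_0\subset\mathbb R^n$ be convex bodies, with $K_0$ centrally symmetric. Suppose that*
$$\pi_1(K)=\alpha\,\pi_1(K_0),\qquad \pi_k(K)=\beta\,\pi_k(K_0)$$
*for some $\alpha,\beta>0$. Then $K$ and $K_0$ are homothetic in each of these cases:*

*(i) $2\le k<(n+1)/2$, and $K_0$ satisfies (R);*

*(ii) $k=3$, $n=5$, and $S(K_0,\cdot)$ is absolutely continuous.*

This is the main theorem of Howard and Hug [7, Theorem 1.3], except that in (ii) they also assume that the density is positive.

### Previous results

Nakajima [9] proved that a smooth convex body in $\mathbb R^3$ of constant width and constant brightness is a ball. Chakerian [1] extended this to smooth symmetric reference bodies $K_0$. For $k=2$ and sufficiently regular $K_0$, Howard [5] removed all smoothness assumptions on $K$, using quasiconformal methods.

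Howard and Hug [6] treated $2\le k\le n-2$ when $h_K$ is $C^2$ and $K_0$ is of class $C^2_+$. The latter means that $h_{K_0}$ is $C^2$ away from the origin, with positive radii of curvature. They then proved the theorem above.

Later, Hug [8] treated general $K$ and weakly regular $K_0$ with proportional $i$th and $j$th projection functions, for $1\le i<j\le n-2$ and $(i,j)\ne(1,n-2)$. This range omits the cases $(k,n)=(2,4)$ and $(3,5)$ of Theorem 1. The only earlier proof of the whole Howard–Hug theorem known to me is the original one.

### What is new

Normalize so that $h_K=h_{K_0}+p$ with $p$ odd. The Brunn–Minkowski theorem gives $\beta<1$ unless $p$ is linear. On the other hand, any $k$ of the $n-1$ eigenvalues of $D^2p$ relative to $D^2h_{K_0}$ satisfy
$$\beta=1+\sigma_2+\sigma_4+\cdots,$$
where $\sigma_j$ is their $j$th elementary symmetric function. If $k<(n+1)/2$, then some $k$ eigenvalues have the same sign, and so $\beta\ge1$. In case (ii), two subtractions show that the spectrum is symmetric about $0$, which suffices.

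The Brunn–Minkowski reduction, the projection to $(k+1)$-dimensional subspaces and the final use of Minkowski's uniqueness theorem follow [6, 7]. The local identity for Hessians goes back to Haab [4]. The following parts of the earlier proof are no longer needed:

- the operator identity on exterior powers, which rests on a Bianchi identity and a result of Kulkarni (see [6]);
- the common-eigenbasis lemma imported from [6];
- both algebraic lemmas of [7], and the argument from [6] on which the first depends;
- the case distinctions on multiplicities, and the explicit solution of the system for $(k,n)=(3,5)$;
- the theorem that bodies with homothetic projections are homothetic.

Sections 2 and 3 contain the complete proof, which cites only textbook results. Section 4, which is not needed for Theorem 1, takes the same equation further.

**Theorem 2.** *The conclusion of Theorem 1 also holds in these cases:*

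*(iii) $2\le k\le n-3$, and $K_0$ satisfies (R);*

*(iv) $k=n-2\ge2$, and $K_0$ is of class $C^2_+$.*

*In particular, a convex body of constant width and constant $k$-brightness, where $2\le k\le n-2$, is a ball.*

The range (iii) is due to Hug [8]. Case (iv) concerns the pair of indices excluded there. To my knowledge it is new for $n\ge6$ without smoothness assumptions on $K$, even when $K_0$ is a ball. We make no claim about $k=n-1$.

## 2. Classical tools

We use four textbook facts.

**(T1) Brunn–Minkowski** [10, §7.1]. If convex bodies $L,L'$ have the same volume, then $\frac12(L+L')$ has at least that volume. Equality holds only if $L$ and $L'$ are translates.

**(T2) Aleksandrov's projection theorem** [3, Theorem 3.3.2]. If $L$ and $L_0=-L_0$ are convex bodies in $\mathbb R^{k+1}$ with $\pi_k(L)=\beta\pi_k(L_0)$, then
$$S(L,\cdot)+S(-L,\cdot)=2\beta\,S(L_0,\cdot).$$

**(T3) Aleksandrov's differentiability theorem** [10, §1.5 and its notes]. A convex function is twice differentiable almost everywhere. By homogeneity, a support function is therefore twice differentiable at almost every unit vector.

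**(T4) Surface area measures** [10, §§5.1, 8.1]. We have $S(L,\cdot)\le S(L+L',\cdot)$. The measure $S(L,\cdot)$ determines the convex body $L$ up to translation (Minkowski's uniqueness theorem).

We also need the classical fact that the density of the surface area measure is the product of the radii of curvature. In [7] its pointwise form is quoted from work of Leichtweiß. For completeness we prove it directly.

**Lemma.** *Let $L\subset\mathbb R^{d+1}$ be a convex body, and let $h_L$ be twice differentiable at the unit vector $u$. As spherical caps $\omega$ centred at $u$ shrink to $u$,*
$$S(L,\omega)/\mathcal H^d(\omega)\longrightarrow\det D^2h_L(u).$$

*Proof.* Put $A=D^2h_L(u)$, and let $B$ be the closed unit ball of $u^\perp$. Translate $L$ so that $\nabla h_L(u)=0$. As $r\downarrow0$, the convex functions $f_r(x)=r^{-2}h_L(u+rx)$ on $u^\perp$ converge to $\varphi(x)=\frac12\langle Ax,x\rangle$, uniformly on $2B$.

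Let $\omega_r$ be the cap of directions of vectors in $u+rB$. By definition, $S(L,\omega_r)$ is the area of the set of boundary points with an outer normal in $\omega_r$. This set is the graph of an $r$-Lipschitz function over its projection to $u^\perp$. Support sets of $L$ are subdifferentials of $h_L$ [10, Theorem 1.7.4], so that projection is $rG_r$, where $G_r=\partial f_r(B)$. Hence
$$S(L,\omega_r)/\mathcal H^d(\omega_r)=(1+o(1))\,V_d(G_r)/V_d(B).$$
It remains to show that $V_d(G_r)\to V_d(AB)$.

Fix $0<\varepsilon<1$, and take $r$ so small that $|f_r-\varphi|\le\varepsilon^2$ on $2B$. For $x\in B$, $y\in\partial f_r(x)$ and $|w|=\varepsilon$,
$$\langle y,w\rangle\le f_r(x+w)-f_r(x)\le\langle Ax,w\rangle+(\|A\|+2)\varepsilon^2.$$
Thus $G_r\subset AB+(\|A\|+2)\varepsilon B$, and so $\limsup V_d(G_r)\le V_d(AB)$. This suffices if $A$ is singular.

Otherwise, for $|x|<1$, the function $\varphi-\langle Ax,\cdot\rangle$ has its unique minimum at $x$. For small $r$, the minimum of $f_r-\langle Ax,\cdot\rangle$ over $B$ is therefore attained in the interior, so $Ax\in G_r$. Fatou's lemma gives $\liminf V_d(G_r)\ge V_d(AB)$. ∎

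## 3. Proof of Theorem 1

Translate $K_0$ and dilate $K$ so that $K_0=-K_0$ and $\alpha=1$, and keep the name $\beta$ for the new constant. Equality of widths means that $K+(-K)=2K_0$. With $h_0=h_{K_0}$, we can therefore write
$$h_K=h_0+p,\qquad h_{-K}=h_0-p,$$
where $p$ is odd. We must show that $p$ is linear. Suppose that it is not.

**Step 1: $\beta<1$.** Since $k\ge2$, any two vectors lie in a common $k$-dimensional subspace. So $p$ is nonlinear on some such subspace $U$. The bodies $K|U$ and $-K|U$ are then not translates, and (T1) gives $V_k(K_0|U)>V_k(K|U)$. Thus $\beta<1$.

**Step 2: one equation.** Call a unit vector $u$ *regular* if $h_0$ and $p$ are twice differentiable at $u$ and $D^2h_0(u)$ is positive definite. At a regular $u$, choose a basis $e_1,\dots,e_{n-1}$ of $u^\perp$ in which the two quadratic forms are
$$D^2h_0(u)=\operatorname{diag}(1,\dots,1),\qquad D^2p(u)=\operatorname{diag}(t_1,\dots,t_{n-1}),$$
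with $t_1\le\dots\le t_{n-1}$.

Let $I$ be any set of $k$ indices, and let $E$ be the span of $u$ and the $e_i$ with $i\in I$. Applying (T2) in $E$ gives
$$S(K|E,\cdot)+S(-K|E,\cdot)=2\beta\,S(K_0|E,\cdot).$$
The support functions of these three bodies are the restrictions of $h_0+p$, $h_0-p$ and $h_0$ to $E$. By the Lemma, the same relation holds between their Hessian determinants at $u$. Computing in the basis $(e_i)_{i\in I}$ multiplies all three determinants by the same positive factor. Therefore
$$\beta=\frac12\Big(\prod_{i\in I}(1+t_i)+\prod_{i\in I}(1-t_i)\Big)=1+\sigma_2+\sigma_4+\cdots,\tag{1}$$
where $\sigma_j$ is the $j$th elementary symmetric function of $(t_i)_{i\in I}$.

**Step 3: counting signs.** If the $t_i$ with $i\in I$ are all $\ge0$ or all $\le0$, then every $\sigma_{2j}$ is nonnegative. By (1), this contradicts $\beta<1$. So at every regular vector,
$$\text{at most $k-1$ of the $t_i$ are $\ge0$, and at most $k-1$ are $\le0$.}\tag{2}$$
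In case (i), a regular vector exists by (R) and (T3). Then (2) gives $n-1\le2k-2$, contrary to $k<(n+1)/2$. **This proves (i).**

**Step 4: $k=3$, $n=5$.** At a regular vector, (2) says that $t_1\le t_2<0<t_3\le t_4$. By (1), all triples of the $t_i$ have the same $\sigma_2$. Comparing $\{2,3,4\}$ with $\{1,2,3\}$, and $\{1,3,4\}$ with $\{1,2,4\}$, gives
$$(t_4-t_1)(t_2+t_3)=0,\qquad (t_3-t_2)(t_1+t_4)=0.$$
So the list $(t_i)$ is symmetric about $0$. Hence $\prod_i(1+t_i)=\prod_i(1-t_i)$, that is,
$$\det D^2h_K(u)=\det D^2h_{-K}(u).\tag{3}$$

If the Hessians exist at $u$ but $D^2h_0(u)$ is singular, then both sides of (3) vanish, because the two forms are positive semidefinite with sum $2D^2h_0(u)$. Thus (3) holds almost everywhere.

By (T4), both $S(K,\cdot)$ and $S(-K,\cdot)$ are at most $S(2K_0,\cdot)$, so both are absolutely continuous. By the Lemma and Lebesgue's differentiation theorem, (3) says that their densities agree. Minkowski's uniqueness theorem now shows that $-K$ is a translate of $K$. So $p$ is linear, a contradiction. **This proves (ii).** ∎

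## 4. Supplement: proof of Theorem 2

Keep the notation of Section 3, suppose again that $p$ is not linear, and put $m=n-1$. Statements (1) and (2) hold at every regular vector, and such vectors exist. In particular, $t_1<0<t_m$.

Let $J\subset\{2,\dots,m-1\}$ have $k-1$ elements. By (1), the affine function
$$z\mapsto(1+z)\prod_{j\in J}(1+t_j)+(1-z)\prod_{j\in J}(1-t_j)$$
equals $2\beta$ at $z=t_1$ and at $z=t_m$, so it is constant. Setting $z=\pm1$ gives
$$\prod_{j\in J}(1+t_j)=\prod_{j\in J}(1-t_j)=\beta.\tag{4}$$
(For $k=n-2$ this identity also appears in [7, Lemma 2.3].)

### Case (iii)

Here $J$ ranges over nonempty proper subsets of $\{2,\dots,m-1\}$ of a fixed size. Exchanging one index in (4) shows that $t_2=\dots=t_{m-1}$. These are $m-2\ge k$ equal numbers, contrary to (2).

### Case (iv)

Now $k=m-1$, and almost every unit vector is regular.

*The pointwise structure.* As in [6], take $I=\{1,\dots,m\}\setminus\{i\}$ in (1) and multiply by $2(1-t_i^2)$:
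$$2\beta(1-t_i^2)=(1-t_i)\prod_{j=1}^m(1+t_j)+(1+t_i)\prod_{j=1}^m(1-t_j).$$
All the $t_i$ are thus roots of one quadratic, so each equals $t_1$ or $t_m$. By (2), $t_2<0<t_{m-1}$, and therefore
$$t_2=t_1,\qquad t_{m-1}=t_m.\tag{5}$$

Define
$$q(z)=\prod_{i=2}^{m-1}(z-t_i)=\sum_{j=0}^{m-2}q_jz^j.$$
The coefficients depend on $u$, but $q_{m-2}=1$, and $q(1)=\beta$ by (4).

If $T$ is a diagonalizable matrix with eigenvalues $t_1,\dots,t_m$, then checking on its two eigenspaces gives
$$\operatorname{adj}(z\,\mathrm{Id}-T)=q(z)\,(z\,\mathrm{Id}+M),\qquad M=T-(t_1+t_m)\,\mathrm{Id},\tag{6}$$
where $\operatorname{adj}$ denotes the adjugate.

*The polynomial $q$ does not depend on $u$.* We use the Piola identity: if $Y$ is a locally Lipschitz map from an open subset of $\mathbb R^m$ to $\mathbb R^m$, then the columns of $\operatorname{adj}DY$ are divergence-free as distributions. For smooth maps see [2, §8.1.4]. The Lipschitz case follows by mollification and dominated convergence.

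Fix a unit vector $e$. For $x\in e^\perp$, put $f(x)=h_0(e+x)$ and $g(x)=p(e+x)$. The function $f$ is $C^2$ with positive definite Hessian, so $\nabla f$ is a $C^1$ diffeomorphism of $e^\perp$ onto a connected open set $\Omega$. Since $f\pm g$ are convex, the distributional Hessian of $g$ lies between $-\nabla^2f$ and $\nabla^2f$. So $\nabla g$ is locally Lipschitz, and hence so is
$$X=\nabla g\circ(\nabla f)^{-1}\colon\Omega\to e^\perp.$$

Almost everywhere, $T=DX=\nabla^2g\,(\nabla^2f)^{-1}$. This matrix is diagonalizable, and its eigenvalues are the $t_i$ at $u=(e+x)/|e+x|$. Indeed, by homogeneity the full Hessians of $h_0$ and $p$ at $e+x$ are $|e+x|^{-1}$ times those at $u$, and they annihilate $u$. Their relative eigenvalues can therefore be computed on $e^\perp$ as well as on $u^\perp$.

Apply the Piola identity to $Y(y)=zy-X(y)$. By (6),
$$\operatorname{div}\big(q(z)(z\,\mathrm{Id}+M)\big)=0\quad\text{in }\Omega,\qquad\text{for every }z\in\mathbb R.$$
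Since $q(1)=\beta$ is a nonzero constant, taking $z=1$ gives $\operatorname{div}M=0$. Taking the coefficient of $z^j$ gives
$$\nabla q_{j-1}+\operatorname{div}(q_jM)=0,\qquad 1\le j\le m-2.$$
So if $q_j$ is constant almost everywhere, then so is $q_{j-1}$. Starting from $q_{m-2}=1$, we find that all the coefficients are constant almost everywhere on the open hemisphere centred at $e$. Since $e$ is arbitrary, they are constant almost everywhere on the sphere.

*Conclusion.* As $h_0$ is even and $p$ is odd, replacing $u$ by $-u$ negates the roots of $q$. Hence, for almost every $u$, the list $t_2,\dots,t_{m-1}$ is symmetric about $0$. By (5), so is the full list $t_1,\dots,t_m$.

Thus (3) holds almost everywhere. The measure $S(K_0,\cdot)$ is absolutely continuous because $K_0$ is of class $C^2_+$. The last paragraph of Step 4, which is valid in every dimension, now shows that $p$ is linear, a contradiction. ∎

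## References

1. G. D. Chakerian, *Sets of constant relative width and constant relative brightness*, Trans. Amer. Math. Soc. 129 (1967), 26–37.
2. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
3. R. J. Gardner, *Geometric Tomography*, 2nd ed., Cambridge University Press, 2006.
4. F. Haab, *Convex bodies of constant brightness and a new characterisation of spheres*, J. Differential Geom. 52 (1999), 117–144. See [6] for corrections.
5. R. Howard, *Convex bodies of constant width and constant brightness*, Adv. Math. 204 (2006), 241–261.
6. R. Howard and D. Hug, *Smooth convex bodies with proportional projection functions*, Israel J. Math. 159 (2007), 317–341; arXiv:math/0408028.
7. R. Howard and D. Hug, *Nakajima's problem: convex bodies of constant width and constant brightness*, Mathematika 54 (2007), 15–24; arXiv:math/0601499.
8. D. Hug, *Nakajima's problem for general convex bodies*, Proc. Amer. Math. Soc. 137 (2009), 255–263.
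9. S. Nakajima, *Eine charakteristische Eigenschaft der Kugel*, Jber. Deutsch. Math.-Verein. 35 (1926), 298–300.
10. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
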